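\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssp}{\textsc{StackSP}}
\newcommand{\up}[1]{\lceil #1\rceil_\Gamma}

\title{Pending shortcuts and approximation schemes\\ for Stackelberg pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Stackelberg shortest-path pricing, a leader puts tolls on some edges of a network, a follower buys a cheapest path, and the leader keeps the tolls on that path. The best approximation ratio known for the leader is logarithmic, and every constant ratio below $2$ is NP-hard. Briest and Khanna asked in 2009 whether some interesting class of graphs admits a constant ratio.

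We answer this question, with ratio $1+\eps$. We start from an idea that Tang, Teng, Wang, Xiao and Xu used for time-inconsistent agents: study a path through the shortcuts that are pending over each of its points. First, we give a fully polynomial approximation scheme (FPTAS) for acyclic networks with boundedly many disjoint pending shortcuts. Such networks can be dense. Second, we give an FPTAS on graphs of bounded treewidth, for any fixed number of followers and every follower problem definable in monadic second-order logic. Third, we prove that the shortest-path problem is strongly NP-hard on planar networks. Hence, unless $\mathrm P=\mathrm{NP}$, it has an FPTAS on a minor-closed class if and only if the class has bounded treewidth.
\end{abstract}

\section{Introduction}

A basic question in algorithmic pricing is how to set prices for a buyer who will solve an optimization problem with them. The standard example is toll setting~\cite{LMS}. A company owns some roads of a network, and a driver takes a cheapest route. Low tolls earn little, while high tolls send the driver onto roads that the company does not own. The same conflict arises when the buyer wants a spanning tree~\cite{Card11} or a vertex cover~\cite{BHK}.

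The company's task is hard because of roads that the driver never takes. A toll-free road that leaves the route and later rejoins it, which we call a \emph{shortcut}, limits the total toll in between. Shortcuts overlap, and which of them matter depends on the route. We refer to~\cite{vH} for a survey, including special cases that can be solved exactly.

Tang et al.~\cite{Tang} met the same structure in the time-inconsistent planning model of Kleinberg and Oren~\cite{KO}. There, an agent's cheapest plans leave the path that it really follows and rejoin that path later. Tang et al.\ write one inequality per shortcut and show that the loss at a point is controlled by the number of shortcuts that start before it and end after it. They then observe that many such shortcuts force a fan minor. We carry this idea over to pricing, where the pending shortcuts become the state of an algorithm.

\subsection{The Stackelberg pricing model}

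Informally, a pricing game has a set of items, of which $m$ belong to a leader. The leader announces prices, and each follower then buys a cheapest feasible set of items. In the shortest-path game \ssp{} there is one follower, the items are the edges of a directed graph, and the feasible sets are the $s$-$t$ paths. The following is known.
\begin{itemize}
\item \ssp{} is strongly NP-hard and has a $(\frac12\log_2m+1)$-approximation~\cite{RSM}. It is APX-hard~\cite{Joret}, and NP-hard to approximate within $2-\eps$~\cite{BCKLN}.
\item In any game with one follower, a single common price gives an $O(\log m)$-approximation~\cite{BHK,BBM}.
\item These algorithms are analyzed against one upper bound on the revenue, which can be too large by a logarithmic factor~\cite{RSM}.
\item The spanning tree game is NP-hard on planar graphs. It is solvable exactly on graphs of bounded treewidth, in polynomial time with an exponent that grows with the width~\cite{Card13}. The vertex cover game has recently been studied on trees~\cite{ST}.
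\end{itemize}

\subsection{The open problem of Briest and Khanna and our contributions}

Briest and Khanna~\cite{BK} ask for an interesting class of graphs on which \ssp{} has a constant-factor approximation. We give two such classes and one limit.

\begin{enumerate}
\item Few pending shortcuts. We give an FPTAS for acyclic networks in which boundedly many vertex-disjoint shortcuts are pending at any point of any path (Theorem~\ref{thm:pending}). This covers acyclic networks that exclude a fan minor. It also covers those whose toll-free edges form a bounded number of routes, however dense the leader's own network is. Exact optimization is NP-hard already with three pending shortcuts.

\item Bounded treewidth. The usual upper bound is off by a logarithmic factor even at treewidth three. We nevertheless give an FPTAS for every fixed treewidth, in which the exponent of the input size is an absolute constant (Theorem~\ref{thm:tree} and Corollary~\ref{cor:mso}). It works for any fixed number of weighted followers, each solving a problem definable in monadic second-order logic (MSO). Paths, spanning trees, vertex covers, matchings, Steiner trees and Hamiltonian cycles are all examples. To our knowledge, no ratio better than logarithmic was known in this setting even for one shortest-path follower.

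\item Planar networks. We prove that \ssp{} is strongly NP-hard on planar acyclic networks (Theorem~\ref{thm:planar}). Together with the second result, this determines the minor-closed classes on which it has an FPTAS (Corollary~\ref{cor:dich}).
\end{enumerate}

Besides the idea from~\cite{Tang}, we borrow several tools. Describing feasible tolls by shortcut inequalities, and recording conflicts by shortcuts, are due to Roch, Savard and Marcotte~\cite{RSM}. Discounting prices to absorb small errors is an argument attributed to Nisan (see~\cite{CHK}). Geometric rounding along a shallow tree decomposition is a technique of Lampis~\cite{Lampis}.

\section{Formal description of the model}

A \emph{pricing game} has a set $E$ of $n\ge2$ items, of which $m\ge1$ are \emph{priceable} and the others \emph{fixed}. There are $r$ followers. Follower $j$ has a demand $\mu_j>0$, a rational base cost $c_j(e)$ for each item, and a family $\mathcal S_j\subseteq2^E$ that contains at least one set of fixed items.

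The leader chooses $p(e)\in[0,\infty]$ for each priceable item, and $p(e)=0$ for fixed items. An item of price $\infty$ is \emph{closed}. Follower $j$ buys a set $S_j\in\mathcal S_j$ that minimizes $c_j(S)+p(S)$, breaking ties in favor of the leader. The revenue is $\sum_j\mu_jp(S_j)$, and $\OPT$ is its maximum.

Let $L_j$ be the least base cost of a set in $\mathcal S_j$. Let $L_j+\Delta_j$ be the least base cost of a set in $\mathcal S_j$ with only fixed items. Follower $j$ never pays more than $\Delta_j$, so we may assume that $\Delta_j>0$. In the output of an algorithm, any price above $\max_j\Delta_j$ can replace $\infty$.

In \ssp{} we have $r=\mu_1=1$ and drop the subscript. The items are the edges of a directed graph, the base costs are non-negative, and $\mathcal S$ consists of the $s$-$t$ paths. Priceable edges are called \emph{toll edges}, and a path of fixed edges is \emph{toll-free}. Minors, planarity and treewidth refer to the underlying undirected graph. The fan $\mathcal F_k$ is a path on $k$ vertices together with one more vertex adjacent to all of them.

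We use the following known bound, in which $H_m=1+\frac12+\dots+\frac1m$.

\begin{theorem}[\cite{BHK}]\label{thm:gap}
For every follower $j$, we have $\mu_j\Delta_j\le H_m\cdot\OPT$.
\end{theorem}

Throughout, fix $0<\eps\le1/4$ and put $\gamma=\eps^2/(rH_m)$. A set $S\in\mathcal S_j$ is \emph{nearly optimal} under $p$ if $c_j(S)+p(S)$ exceeds the minimum by at most $\gamma\Delta_j$. Let $p^*$ be optimal prices, and let $p^\circ=(1-\eps)p^*$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(a)] If each $S_j$ is nearly optimal under $p^\circ$, then $\sum_j\mu_jp^\circ(S_j)\ge(1-\eps)^2\OPT$.
\item[(b)] If each $S_j$ is nearly optimal under $p$ and $\sum_j\mu_jp(S_j)\ge(1-\eps)^2\OPT$, then the prices $(1-\eps)p$ earn at least $(1-4\eps)\OPT$, however ties are broken.
\end{enumerate}
\end{lemma}

Both statements are proved in Appendix~\ref{app:model}. They allow our algorithms to replace the follower by one who computes with rounded numbers.

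\section{Networks with few pending shortcuts}

In this section the network is acyclic and every vertex lies on an $s$-$t$ path. Let $D(x)$ be the set of vertices other than $x$ that can be reached from $x$.

\begin{definition}
Let $P$ be a path from $s$ to $x$. A \emph{pending shortcut} of $P$ is a toll-free path from a vertex of $P$ to a vertex of $D(x)$. The \emph{pending number} of the network is the largest number of vertex-disjoint pending shortcuts of any such path.
\end{definition}

\begin{theorem}\label{thm:pending}
Given an acyclic network and an upper bound $\lambda$ on its pending number, prices that earn $(1-4\eps)\OPT$ can be computed in time $(n/\eps)^{O(\lambda)}$ times a polynomial in the input size.
\end{theorem}

The next proposition gives two classes to which the theorem applies. Its first part adapts the fan lemma of~\cite{Tang}. Its second part puts no restriction on the toll edges beyond acyclicity.

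\begin{proposition}\label{prop:classes}
If the network has no $\mathcal F_k$-minor, its pending number is at most $k-1$. If its fixed edges can be covered by $k$ directed paths, its pending number is at most $k$.
\end{proposition}

\subsection{Proof Sketch}

We build the follower's path one edge at a time and label each vertex with the cost paid so far. The path is a cheapest one provided that no shortcut reaches a later vertex for less than its label. There may be exponentially many partial paths. However, a partial path affects the future only through its pending shortcuts, and by Menger's theorem these all pass through a set of $\lambda$ vertices. We remember this set and the cheapest way to reach each of its members.

Two points need care. The labels must take few values, although the base costs may be far larger than the revenue. We handle this by subtracting distances from $s$ before rounding. Also, each separator must be checked against the previous one, since the path itself has been forgotten. An uncrossing argument shows that this costs nothing.

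\subsection{Formal Proof}

The lemmas stated below, and Proposition~\ref{prop:classes}, are proved in Appendix~\ref{app:pending}.

\begin{proof}[Proof of Theorem~\ref{thm:pending}]
Let $d(v)$ be the least base cost of a path from $s$ to $v$. Replace the cost $c(u,v)$ of each edge by $c(u,v)+d(u)-d(v)\ge0$. This lowers the cost of every $s$-$t$ path by $L$, so the game is unchanged. A cheapest toll-free $s$-$t$ path now costs $\Delta$.

Let $\eta=\Delta/\lceil2n/\gamma\rceil$, and round each cost up to a multiple $\hat c$ of $\eta$. We measure costs and prices in units of $\eta$, so that $\hat c$ is integral, and put $B=2\lceil2n/\gamma\rceil$. Under $\hat c$ and any prices, a cheapest $s$-$t$ path costs at most $B/2+n\le B$. Let $U(u,v)$ be the least $\hat c$-cost of a toll-free path from $u$ to $v$. Thus $U(u,u)=0$, and $U(u,v)=\infty$ if there is no such path.

A \emph{labelled path} is a path $s=x_0,x_1,\dots,x_l$ with integer labels $0=\pi_0\le\dots\le\pi_l\le B$. The label must rise by exactly $\hat c(e)$ along a fixed edge $e$, and by at least $\hat c(e)$ along a toll edge $e$. The rise beyond $\hat c(e)$ is the \emph{surplus} of $e$, and the total surplus is the \emph{value} of the path. The path is \emph{consistent} if
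\begin{equation}\label{eq:shortcut}
\pi_j\le\pi_i+U(x_i,x_j)\qquad\text{for all }i<j.
\end{equation}

\begin{lemma}\label{lem:consistent}
A consistent labelled $s$-$t$ path is a cheapest path under $\hat c$ if its toll edges are priced at their surpluses and all other toll edges are closed. Conversely, a cheapest path under $\hat c$ and integer or infinite prices, labelled by its prefix costs, is consistent.
\end{lemma}

We now find a consistent labelled $s$-$t$ path of maximum value. A \emph{state} is a tuple $(x,\pi,Z,\ell)$. Here $x$ is a vertex, $\pi\in\{0,\dots,B\}$, $Z$ is a set of at most $\lambda$ vertices, and $\ell:Z\to\{0,\dots,B\}$. For a state and a vertex $b$, write
\[
\Phi(b)=\min\Bigl\{B,\ \min_{z\in Z}\bigl(\ell(z)+U(z,b)\bigr)\Bigr\}.
\]
The initial state has $x=s$, $\pi=0$, $Z=\{s\}$ and $\ell(s)=0$. A \emph{move} chooses
\begin{enumerate}
\item an edge $(x,y)$ and a label $\pi'\le\Phi(y)$ that this edge permits, and
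\item a set $Z'$ of at most $\lambda$ vertices that meets every toll-free path from $Z\cup\{y\}$ to $D(y)$.
\end{enumerate}
It leads to the state $(y,\pi',Z',\ell')$ with $\ell'(z')=\min\{\Phi(z'),\,\pi'+U(y,z')\}$, and it gains the surplus of the edge.

We claim that after moves along $x_0,\dots,x_l$ with labels $\pi_0,\dots,\pi_l$,
\begin{equation}\label{eq:invariant}
\Phi(b)=\min\Bigl\{B,\ \min_{i\le l}\bigl(\pi_i+U(x_i,b)\bigr)\Bigr\}\qquad\text{for all }b\in D(x_l).
\end{equation}
This holds initially. Consider a move from $x$ to $y$, and let $b\in D(y)\subseteq D(x)$. By the choice of $Z'$, every $u\in Z\cup\{y\}$ satisfies $U(u,b)=\min_{z'\in Z'}\bigl(U(u,z')+U(z',b)\bigr)$. Substituting the definition of $\ell'$ gives
\[
\Phi'(b)=\min\{\Phi(b),\ \pi'+U(y,b)\},
\]
where $\Phi'$ belongs to the new state. The claim follows by induction.

By (\ref{eq:invariant}), the test $\pi'\le\Phi(y)$ says precisely that $\pi'\le B$ and that (\ref{eq:shortcut}) holds at the new vertex. So every sequence of moves traces a consistent labelled path. The next lemma shows that every consistent labelled path is traced by some sequence.

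\begin{lemma}\label{lem:nested}
For every path $s=x_0,\dots,x_l$ there are sets $Z_0=\{s\},Z_1,\dots,Z_l$ of size at most $\lambda$ such that $Z_{i+1}$ meets every toll-free path from $Z_i\cup\{x_{i+1}\}$ to $D(x_{i+1})$.
\end{lemma}

Since $B=O(n\log n/\eps^2)$, the states and moves form an acyclic graph of size $(n/\eps)^{O(\lambda)}$. A longest-path computation in this graph gives a consistent labelled $s$-$t$ path $P$ of maximum value. Let $p$ be its prices from Lemma~\ref{lem:consistent}.

We return to the original units. Rounding changed the cost of each path by at most $n\eta\le\gamma\Delta/2$, so $P$ is nearly optimal under $p$. To bound its value, round $p^\circ$ up to multiples $\hat p$ of $\eta$, and let $\hat P$ be a cheapest path under $\hat c$ and $\hat p$. The two roundings change each path cost by at most $2n\eta\le\gamma\Delta$, always upwards. Hence $\hat P$ is nearly optimal under $p^\circ$. By Lemmas~\ref{lem:consistent} and~\ref{lem:transfer}(a),
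\[
p(P)\ge\hat p(\hat P)\ge p^\circ(\hat P)\ge(1-\eps)^2\OPT.
\]
We output $(1-\eps)p$ and apply Lemma~\ref{lem:transfer}(b).
\end{proof}

\subsection{Tightness of the Result}

Unless $\mathrm P=\mathrm{NP}$, the scheme cannot be replaced by an exact polynomial algorithm. The same example applies to the scheme of the next section.

\begin{theorem}\label{thm:weak}
\ssp{} is NP-hard on acyclic networks whose pending number and treewidth are at most three.
\end{theorem}

\begin{proof}
Take an instance of Subset Sum with positive integers $a_1,\dots,a_N$ and target $b$. Write $a(J)=\sum_{i\in J}a_i$ and $A=\sum_ia_i$. Let $s=u_0$ and $t=u_N$. Cell $i$ has a path $u_{i-1},x_i,y_i,u_i$ of three toll edges with base cost $0$. It also has fixed edges $(u_{i-1},y_i)$ and $(x_i,u_i)$ of cost $a_i$, and a fixed edge $(u_{i-1},u_i)$ of cost $4a_i$. Finally, add a fixed edge $(s,t)$ of cost $2A+2b$.

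The bags $\{s,u_{i-1},u_i\}$ and $\{u_{i-1},x_i,y_i,u_i\}$ form a tree decomposition of width three. If a path ends at $u_{i-1}$, $x_i$ or $y_i$, then $\{s,u_{i-1},x_i\}$ meets all its pending shortcuts.

Suppose the follower crosses the cells, and let $J$ be the set of cells in which it uses a fixed edge. A cell outside $J$ earns at most $2a_i$, because the two edges of cost $a_i$ together span its three toll edges. A cell in $J$ has base cost at least $a_i$, so it earns at most $3a_i$. Taking the edge $(s,t)$ into account, the revenue is at most
\[
\min\{2A+a(J),\ 2A+2b-a(J)\}.
\]
This reaches $2A+b$ only if $a(J)=b$. Conversely, suppose $a(J)=b$. Use the prices $(\infty,\infty,3a_i)$ in the cells of $J$ and $(a_i,0,a_i)$ in the others. The cheapest way through the cells then costs $2A+2b$, and the revenue is $2A+b$.
\end{proof}

\section{Pricing on graphs of bounded treewidth}

Bounded treewidth does not bound the pending number, since shortcuts can be nested to any depth. We therefore cut the graph along a tree instead of along the follower's path. As before, we remember only the costs of the alternatives that are pending across the cut. The argument then no longer depends on the follower buying a path.

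\subsection{Problem statement}

\begin{definition}
Let $T$ be a rooted binary tree whose leaves are the items. A \emph{description of width $q$} on $T$ gives each node $v$ a set $Q_v$ of at most $q$ states. A leaf has the states $0$ and $1$, and the root has one state. Each internal node $v$ with children $v',v''$ has a set of \emph{transitions} $(\sigma,\sigma',\sigma'')\in Q_v\times Q_{v'}\times Q_{v''}$.

A \emph{run} assigns a state to every node so that each internal node forms a transition with its children. The run \emph{selects} the leaves in state $1$. The family described consists of all sets selected by runs. A \emph{partial run at $v$} is defined in the same way on the subtree of $v$.
\end{definition}

\subsection{Main Theorem}

\begin{theorem}\label{thm:tree}
Suppose the families of all $r$ followers are given by descriptions of width $q$ on a common tree of height $h$. Then prices that earn $(1-4\eps)\OPT$ can be computed with $n\cdot(rh\log n/\eps)^{O(rq)}$ arithmetic operations.
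\end{theorem}

The numbers involved have length polynomial in the input size and $1/\eps$. Appendix~\ref{app:tree} shows that treewidth $w$ gives descriptions of bounded width and height $O(\log n)$. Since $(\log n)^a\le a^{O(a)}n$, we obtain the following.

\begin{corollary}\label{cor:mso}
Let the items be the vertices and edges of a graph of treewidth $w$, and let each family $\mathcal S_j$ be defined by an MSO formula $\varphi_j$. Then prices that earn $(1-4\eps)\OPT$ can be computed in time $(1/\eps)^{f(w,\varphi_1,\dots,\varphi_r)}\cdot N^{O(1)}$, where $N$ is the input size and $f$ is computable. In particular, \ssp{} has an FPTAS on every class of bounded treewidth.
\end{corollary}

The proof idea is as follows. We first rewrite the follower's cost as $L_j$ plus a sum of non-negative terms. Multiplicative rounding then causes an error proportional to $\Delta_j$, however large $L_j$ is. We may therefore round the follower's dynamic programming tables to polylogarithmically many values. The leader's dynamic program uses these whole tables as its states.

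\subsection{Two Lemmas}

Fix a follower $j$. Delete every state at which no partial run ends. Let $a_v(\sigma)$ be the least base cost of a set selected by a partial run at $v$ that ends in $\sigma$. At a leaf $e$ we have $a_e(0)=0$ and $a_e(1)=c_j(e)$, and at the root the value is $L_j$. Define the \emph{regret} of a transition at $v$ by
\[
\rho(\sigma,\sigma',\sigma'')=a_{v'}(\sigma')+a_{v''}(\sigma'')-a_v(\sigma).
\]
The \emph{excess} of a partial run is its total regret plus the total price of the items it selects.

\begin{lemma}\label{lem:regret}
All regrets are non-negative. A run that selects $S$ has excess $c_j(S)+p(S)-L_j$. The least excess of a run is at most $\Delta_j$.
\end{lemma}

\begin{proof}
Joining cheapest partial runs for $\sigma'$ and $\sigma''$ gives a partial run for $\sigma$, so $\rho\ge0$. Over a run the regrets telescope to $c_j(S)-L_j$. A cheapest set of fixed items has excess $\Delta_j$.
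\end{proof}

Put $\delta=\gamma/(4(h+1))$ and $\eta_j=\gamma\Delta_j/(8n)$. The grid $\Gamma$ consists of $0$, $\infty$ and, for each $j$, the numbers $\eta_j(1+\delta)^i$ for $i=0,1,\dots$ up to the first one above $2\Delta_j$. Thus $|\Gamma|=(rh\log n/\eps)^{O(1)}$. Let $\up y$ be the least element of $\Gamma$ that is at least $y$. Then
\begin{equation}\label{eq:round}
y\le\up y\le(1+\delta)y+\eta_j\qquad\text{for }0\le y\le2\Delta_j.
\end{equation}

Given prices $p$, define the follower's \emph{rounded tables}. At a leaf $e$, let $R_e(0)=0$ and $R_e(1)=\up{p(e)}$. At an internal node, let
\begin{equation}\label{eq:table}
R_v(\sigma)=\Bigl\lceil\min_{(\sigma,\sigma',\sigma'')}\bigl(\rho(\sigma,\sigma',\sigma'')+R_{v'}(\sigma')+R_{v''}(\sigma'')\bigr)\Bigr\rceil_\Gamma .
\end{equation}
A partial run is \emph{tight} if the table entries at all its states are finite and each of its transitions attains the minimum in (\ref{eq:table}).

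\begin{lemma}\label{lem:tight}
For any prices $p$ there is a tight run, and every tight run selects a set that is nearly optimal under $p$.
\end{lemma}

\begin{proof}
Take a run of least excess $x\le\Delta_j$. Let $\sigma_v$ be its state at $v$, and let $x_v\le x$ be the excess of its part in the subtree of $v$. Suppose this subtree has $n_v\le2n$ nodes and height $h_v$. We show by induction that
\begin{equation}\label{eq:error}
R_v(\sigma_v)\le(1+\delta)^{h_v+1}(x_v+n_v\eta_j).
\end{equation}
Since $(1+\delta)^{h+1}\le e^{\gamma/4}\le1+\gamma/2$, the right-hand side is at most
\[
(1+\gamma/2)(x+\gamma\Delta_j/4)\le x+\gamma\Delta_j\le2\Delta_j.
\]
At a leaf, (\ref{eq:error}) follows from (\ref{eq:round}). At an internal node, use the transition of our run and the fact that its regret is non-negative. The minimum in (\ref{eq:table}) is then at most $(1+\delta)^{h_v}(x_v+(n_v-1)\eta_j)\le2\Delta_j$, and (\ref{eq:round}) gives (\ref{eq:error}).

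So the entry at the root is at most $x+\gamma\Delta_j$. Choosing minimizing transitions from the root downwards gives a tight run. All rounding is upwards, so by induction the excess of a tight partial run is at most the entry at its top state. Lemma~\ref{lem:regret} completes the proof.
\end{proof}

\subsection{Main proof of Theorem~\ref{thm:tree}}

\begin{proof}
The numbers $a_v(\sigma)$ and $\Delta_j$ are computed by ordinary dynamic programming on $T$.

A \emph{partial solution} at $v$ consists of a price in $\Gamma$ for each priceable item below $v$, and a tight partial run at $v$ for each follower. Its \emph{value} is $\sum_j\mu_jp(S_j)$, where $S_j$ is the set selected by the $j$-th partial run. Its \emph{signature} lists, for each follower, the whole table $R_v$ and the state at $v$. There are at most $(q|\Gamma|^q)^r$ signatures. For each node and signature, we store a partial solution of maximum value if there is one.

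At a leaf we enumerate the price and the states. A partial solution at an internal node $v$ consists of one at each child and one transition per follower. By (\ref{eq:table}), the children's signatures determine the tables at $v$. They also determine which transitions extend the children's partial runs tightly. Values add, so it suffices to combine the stored solutions for all pairs of signatures. This takes the stated number of operations.

At the root we obtain prices $p$ and tight runs, selecting sets $S_j$, of maximum value. By Lemma~\ref{lem:tight}, each $S_j$ is nearly optimal under $p$.

Now let $\hat p(e)=\up{p^\circ(e)}$. The prices $\hat p$ and $p^\circ$ give the same rounded tables, and hence the same tight runs. Take one tight run for each follower, selecting $\hat S_j$. With $\hat p$, these runs form a partial solution at the root. Each $\hat S_j$ is nearly optimal under $p^\circ$, so Lemma~\ref{lem:transfer}(a) gives
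\[
\sum_j\mu_jp(S_j)\ge\sum_j\mu_j\hat p(\hat S_j)\ge\sum_j\mu_jp^\circ(\hat S_j)\ge(1-\eps)^2\OPT.
\]
We output $(1-\eps)p$ and apply Lemma~\ref{lem:transfer}(b).
\end{proof}

\subsection{Tightness of the usual upper bound}

The earlier algorithms compare their revenue with $\Delta$. The following variant of the gap examples in~\cite{RSM} shows that this comparison cannot give a constant ratio even at treewidth three.

\begin{proposition}
For every $K\ge1$ there is a network of treewidth at most three with $m=2^{K+1}-1$, $\Delta=K$ and $\OPT\le2$.
\end{proposition}

\begin{proof}
Take a path $x_0,y_0,x_1,y_1,\dots,x_{2^K-1},y_{2^K-1}$ of toll edges with base cost $0$, and two more vertices $s,t$. Write each index $i$ with $K$ bits. The fixed edge $(s,x_i)$ costs the number of ones in $i$, and the fixed edge $(y_i,t)$ costs the number of zeros. A fixed edge $(s,t)$ costs $K$. Then $L=0$ and $\Delta=K$.

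Suppose the follower enters at $x_i$ and leaves at $y_j$. If $i=j$, its base cost is $K$ and it pays nothing. Otherwise let $u$ be the longest common prefix of $i$ and $j$, and let $z=u01\cdots1$, so that $i\le z<j$. The edge $(s,x_{z+1})$ costs at most one more than $(s,x_i)$, so the tolls before $x_{z+1}$ total at most $1$. In the same way, $(y_z,t)$ limits the tolls after $y_z$ to $1$.
\end{proof}

\section{Hardness of pricing on planar networks}

We now show that Corollary~\ref{cor:mso} cannot be extended to any further minor-closed class.

\begin{theorem}\label{thm:planar}
\ssp{} is strongly NP-hard on planar acyclic networks. It has no FPTAS on them unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{corollary}\label{cor:dich}
Assume $\mathrm P\ne\mathrm{NP}$, and let $\mathcal C$ be a minor-closed class of graphs. Then \ssp{} has an FPTAS on $\mathcal C$ if and only if $\mathcal C$ has bounded treewidth.
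\end{corollary}

\begin{proof}
A minor-closed class of unbounded treewidth contains every planar graph~\cite{RS}. Apply Corollary~\ref{cor:mso} and Theorem~\ref{thm:planar}.
\end{proof}

We reduce from Independent Set on connected planar graphs, which is NP-hard~\cite{GJS}. As in the motivating subgraph reduction of~\cite{Tang}, the follower is kept on a long ``bus'', and the instance is stored in edges that are never travelled. To keep the network planar, we pass a bit from one side of the bus to the other wherever the two would cross.

\subsection{Graph construction}

Let $H$ be a connected plane graph with $\nu$ vertices and independence number $\alpha$. Draw a spanning tree of its dual, with each tree edge crossing the corresponding edge of $H$ once. Join each vertex of $H$ to the dual vertex of one incident face, without creating crossings. Thicken the resulting tree into a thin disk whose tips are the vertices of $H$.

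The boundary of this disk passes through all vertices of $H$. Every edge of $H$ begins and ends outside the disk, and crosses the boundary zero or two times. Call the vertices and the crossing points \emph{marks}, and number them $1,\dots,N$ along the boundary. Open the boundary into a horizontal line, with the outside of the disk above it. Each edge $uv$ of $H$ becomes either
\begin{itemize}
\item one upper arc between $u$ and $v$, or
\item an upper arc $uz$, a lower arc $zz'$ and an upper arc $z'v$, where $z$ and $z'$ are its crossing marks.
\end{itemize}
No two arcs cross.

Put $\Lambda=\nu+1$. The network has vertices $s=u_0,u_1,\dots,u_{2N}=t$ along the line. The part between $u_{i-1}$ and $u_i$ is cell $i$.
\begin{enumerate}
\item Every cell has a fixed \emph{bypass} $(u_{i-1},u_i)$ of cost $2\Lambda$.
\item An even cell has one toll edge parallel to its bypass.
\item Cell $2j-1$ belongs to mark $j$. It has an \emph{upper route} and a \emph{lower route}, which are paths of toll edges from $u_{i-1}$ to $u_i$ drawn above and below the bypass. Each route has one internal vertex, called a \emph{port}, for each arc on its side of the mark. The ports appear in the order in which the arcs leave the mark.
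\item Each arc becomes a fixed edge of cost $\Lambda$ from its earlier port to its later port.
\item At each vertex of $H$, the first edge of the lower route has base cost $1$. All other toll edges have base cost $0$.
\end{enumerate}
The network is planar and acyclic, and it can be built in polynomial time.

\subsection{Main proof of Theorem~\ref{thm:planar}}

\begin{proof}
We show that $\OPT=4N\Lambda-\nu+\alpha$.

Let $I$ be an independent set. Choose the upper route at the vertices in $I$, and the lower route at the other vertices. For an edge $uv$ with crossing marks $z,z'$, name its ends so that $v\notin I$. Choose the lower route at $z$ and the upper route at $z'$. Then no arc has both ports on chosen routes.

Close all edges of the routes that were not chosen. Price each chosen route, and each toll edge of an even cell, so that its total cost is $2\Lambda$. Every arc has a port whose other two edges are closed, so the follower cannot use an arc. All remaining paths cost $4N\Lambda$. The one that avoids the bypasses earns $4N\Lambda-\nu+|I|$.

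Conversely, take any prices and let $P$ be the follower's path. Its total cost is at most $4N\Lambda$. If $P$ uses a bypass or an arc, its base cost is at least $\Lambda$, so it earns less than $4N\Lambda-\nu$. Assume that it uses neither. Then it crosses every cell, at a total cost of at most $2\Lambda$ per cell.

Suppose some arc has both ports on $P$. The part of $P$ between them costs at most $\Lambda$ and contains a whole even cell. The revenue is again at most $4N\Lambda-\Lambda<4N\Lambda-\nu$.

Otherwise, let $I$ be the set of vertices of $H$ at which $P$ takes the upper route. Two vertices of $I$ cannot be joined by a single arc. They cannot be joined through marks $z,z'$ either. Indeed, $P$ would then take the lower route at both $z$ and $z'$, and so contain both ports of the arc $zz'$. Thus $I$ is independent, and the revenue is at most $4N\Lambda-\nu+|I|$.

All costs are polynomially bounded integers, which proves strong NP-hardness. Since $\OPT$ is an integer of size at most $4N\Lambda$, an FPTAS with error $1/(8N\Lambda)$ would determine it.
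\end{proof}

\section{Conclusion and Further work}

We have answered the question of Briest and Khanna with two approximation schemes, and found the minor-closed classes on which \ssp{} has an FPTAS. In both schemes the leader needs to know only the approximate costs of the alternatives pending across a cut.

Our hardness result excludes an FPTAS on planar networks and nothing more. We do not know whether planar networks admit a polynomial-time approximation scheme, or even a constant ratio. It would also be interesting to extend Theorem~\ref{thm:pending} to networks with cycles, and to remove $\lambda$ from the exponent of $n$.

\begin{thebibliography}{99}
\small
\bibitem{ALS} S. Arnborg, J. Lagergren and D. Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12, 1991.
\bibitem{BBM} M.-F. Balcan, A. Blum and Y. Mansour. Item pricing for revenue maximization. \emph{EC}, 2008.
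\bibitem{BH} H. Bodlaender and T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{BCKLN} P. Briest, P. Chalermsook, S. Khanna, B. Laekhanukit and D. Nanongkai. Improved hardness of approximation for Stackelberg shortest-path pricing. \emph{WINE}, 2010.
\bibitem{BHK} P. Briest, M. Hoefer and P. Krysta. Stackelberg network pricing games. \emph{Algorithmica} 62, 2012.
\bibitem{BK} P. Briest and S. Khanna. Improved hardness of approximation for Stackelberg shortest-path pricing. arXiv:0910.0110, 2009.
\bibitem{Card11} J. Cardinal, E. Demaine, S. Fiorini, G. Joret, S. Langerman, I. Newman and O. Weimann. The Stackelberg minimum spanning tree game. \emph{Algorithmica} 59, 2011.
\bibitem{Card13} J. Cardinal, E. Demaine, S. Fiorini, G. Joret, I. Newman and O. Weimann. The Stackelberg minimum spanning tree game on planar and bounded-treewidth graphs. \emph{J. Comb. Optim.} 25, 2013.
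\bibitem{CHK} S. Chawla, J. Hartline and R. Kleinberg. Algorithmic pricing via virtual valuations. \emph{EC}, 2007.
\bibitem{Cour} B. Courcelle. The monadic second-order logic of graphs I. \emph{Inform. and Comput.} 85, 1990.
\bibitem{GJS} M. Garey, D. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1, 1976.
\bibitem{vH} S. van Hoesel. An overview of Stackelberg pricing in networks. \emph{European J. Oper. Res.} 189, 2008.
\bibitem{Joret} G. Joret. Stackelberg network pricing is hard to approximate. \emph{Networks} 57, 2011.
\bibitem{KO} J. Kleinberg and S. Oren. Time-inconsistent planning: a computational problem in behavioral economics. \emph{EC}, 2014.
\bibitem{LMS} M. Labb\'e, P. Marcotte and G. Savard. A bilevel model of taxation and its application to optimal highway pricing. \emph{Management Sci.} 44, 1998.
\bibitem{Lampis} M. Lampis. Parameterized approximation schemes using graph widths. \emph{ICALP}, 2014.
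\bibitem{RS} N. Robertson and P. Seymour. Graph minors V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.
\bibitem{RSM} S. Roch, G. Savard and P. Marcotte. An approximation algorithm for Stackelberg network pricing. \emph{Networks} 46, 2005.
\bibitem{ST} D. Scheder and J. Tantow. Solving Stackelberg Vertex Cover on trees using split and join. arXiv:2607.16078, 2026.
\bibitem{Tang} P. Tang, Y. Teng, Z. Wang, S. Xiao and Y. Xu. Computational issues in time-inconsistent planning. arXiv:1411.7472, 2014; \emph{AAAI}, 2017.
\end{thebibliography}

\appendix

\section{Proofs for Section 2}\label{app:model}

\subsection{Proof of Theorem~\ref{thm:gap}}
We recall the argument of~\cite{BHK}. Let $g(\theta)$ be the optimal cost of follower $j$ when every priceable item has price $\theta$. This function is concave and piecewise linear, with integer slopes between $0$ and $m$. It rises from $L_j$ to $L_j+\Delta_j$.

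Let $\theta_i$ be the length of the initial interval on which the slope is at least $i$. Then $\Delta_j=\sum_{i=1}^m\theta_i$. If $\theta_i>0$, then at price $\theta_i$ some optimal set has at least $i$ priceable items. Hence $\mu_j\,i\,\theta_i\le\OPT$. Divide by $i$ and sum. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}
Fix a follower with base costs $c$. Suppose $S$ is within $\xi$ of optimal under $p$, and $S'$ is within $\xi'$ of optimal under $(1-\eps)p$. Neither set contains a closed item, and
\begin{align*}
c(S)+p(S)&\le c(S')+p(S')+\xi,\\
c(S')+(1-\eps)p(S')&\le c(S)+(1-\eps)p(S)+\xi'.
\end{align*}
Adding these gives $p(S')\ge p(S)-(\xi+\xi')/\eps$. Also, Theorem~\ref{thm:gap} gives $\sum_j\mu_j\gamma\Delta_j/\eps\le\eps\,\OPT$.

For (a), take $p=p^*$, $\xi=0$ and $\xi'=\gamma\Delta_j$, with $S$ the set bought under $p^*$. Summing over followers gives $\sum_j\mu_jp^*(S_j)\ge(1-\eps)\OPT$. Multiply by $1-\eps$.

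For (b), take $\xi=\gamma\Delta_j$ and $\xi'=0$. The revenue is at least $(1-\eps)\bigl((1-\eps)^2-\eps\bigr)\OPT\ge(1-4\eps)\OPT$. \qed

\section{Proofs for Section 3}\label{app:pending}

\subsection{Proof of Proposition~\ref{prop:classes}}
Suppose a path $P$ ending at $x$ has $k$ disjoint pending shortcuts. Shorten each so that only its first vertex lies on $P$. Split $P$ into $k$ consecutive subpaths, each containing one of these first vertices.

Let $W$ consist of $D(x)$ and the remaining vertices of the shortcuts. It is disjoint from $P$, because the network is acyclic. It is connected, because each of its vertices reaches $t$ inside $W$. It is adjacent to each of the $k$ subpaths. So the network has an $\mathcal F_k$-minor.

For the second part, every pending shortcut enters $D(x)$ along a fixed edge. No edge leaves $D(x)$, so each of the $k$ covering paths enters it at most once. Hence at most $k$ pending shortcuts are disjoint. \qed

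\subsection{Proof of Lemma~\ref{lem:consistent}}
Let $P$ be consistent, and let $Q$ be any $s$-$t$ path without closed edges. By acyclicity, the common vertices of $P$ and $Q$ appear in the same order on both. A part of $Q$ between consecutive common vertices $x_i,x_j$ is either a toll edge of $P$ or a toll-free path. In the first case it costs $\pi_j-\pi_i$. In the second it costs at least that much, by (\ref{eq:shortcut}). So $Q$ costs at least the last label of $P$, which is the cost of $P$.

Conversely, every subpath of a cheapest path is a cheapest path between its ends. This gives (\ref{eq:shortcut}), and we have seen that the labels are at most $B$. \qed

\subsection{Proof of Lemma~\ref{lem:nested}}
Let $X_i=\{x_0,\dots,x_i\}$ and $D_i=D(x_i)$, so that $X_i\subseteq X_{i+1}$ and $D_i\supseteq D_{i+1}$. For a vertex set $R$, let $N_i(R)$ consist of $X_i$, $R$ and the heads of the fixed edges with tail in $R$. Put $\partial_iR=N_i(R)\setminus R$. Call $R$ \emph{$i$-optimal} if it minimizes $|\partial_iR|$ among the sets disjoint from $D_i$.

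This minimum is at most $\lambda$. Indeed, by Menger's theorem some set $Z$ of at most $\lambda$ vertices meets all toll-free paths from $X_i$ to $D_i$. Let $R$ be the set reached from $X_i$ by toll-free paths that avoid $Z$. Then $R$ is disjoint from $D_i$, and $\partial_iR\subseteq Z$.

For any $R$ and $R'$ we have
\[
N_{i+1}(R\cup R')=N_i(R)\cup N_{i+1}(R'),\qquad N_i(R\cap R')\subseteq N_i(R)\cap N_{i+1}(R').
\]
Therefore
\[
|\partial_{i+1}(R\cup R')|+|\partial_i(R\cap R')|\le|\partial_iR|+|\partial_{i+1}R'|.
\]
Suppose $R$ is $i$-optimal and $R'$ is $(i+1)$-optimal. The set $R\cap R'$ avoids $D_i$, and $R\cup R'$ avoids $D_{i+1}$. By the inequality, $R\cup R'$ is also $(i+1)$-optimal.

The empty set is $0$-optimal, since there is a toll-free $s$-$t$ path. So there are nested sets $\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_l$ with $R_i$ being $i$-optimal. Let $Z_i=\partial_iR_i$. Then $Z_0=\{s\}$ and
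\[
Z_i\cup\{x_{i+1}\}\subseteq N_{i+1}(R_{i+1})=R_{i+1}\cup Z_{i+1}.
\]
A toll-free path from this set to $D_{i+1}$ ends outside $R_{i+1}$. Its first vertex outside $R_{i+1}$ lies in $Z_{i+1}$. \qed

\section{Proof of Corollary~\ref{cor:mso}}\label{app:tree}

A graph of treewidth $w$ has a rooted binary tree decomposition of width at most $3w+2$ and depth $O(\log n)$, which can be computed in linear time for fixed $w$~\cite{BH}. Assign each item to a bag that contains it, or both its ends if it is an edge. Hang the items of each bag below that bag in a balanced binary tree. Split nodes with three children, delete branches without items, and suppress nodes with one child. The result is a binary tree $T$ of height $O(\log n)$ whose leaves are the items.

Say that a vertex $u$ is on the \emph{boundary} of a node $v$ if, among the items equal or incident to $u$, some lie below $v$ and some do not. The bags that contain $u$ form a subtree, so $u$ then lies in the bag from which $v$ was created. Hence every boundary has at most $3w+3$ vertices.

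We use the automaton form of Courcelle's theorem~\cite{Cour,ALS}. It states that on a tree whose boundaries have at most $b$ vertices, the family defined by an MSO formula $\varphi$ has a description of width at most $g(\varphi,b)$, for a computable function $g$. The description can be built in time $g(\varphi,b)$ times a fixed polynomial. Its states at $v$ are the logical types of the part of the graph below $v$, with the boundary and the selected items marked. Theorem~\ref{thm:tree} now gives the corollary.

For \ssp{} we give a description directly, so that Corollary~\ref{cor:dich} does not depend on logic. A state at an internal node records the in-degree and out-degree, each $0$ or $1$, of $s$, $t$ and every boundary vertex in the selected edges below that node. The state of a leaf determines these degrees for the ends of its edge. A transition requires the children's degrees to add up to the parent's, with no sum above $1$. It also requires equal in-degree and out-degree at each vertex that a child records and the parent does not. In the one state of the root, $s$ has degrees $(0,1)$ and $t$ has degrees $(1,0)$.

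This description has width at most $4^{3w+5}$. It describes the vertex-disjoint unions of an $s$-$t$ path and some cycles. Costs and prices are non-negative, so a cheapest such union is a cheapest path together with cycles of zero cost and zero price. Every price vector therefore earns the same revenue as in \ssp. \qed

\end{document}
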